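\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\FDP}{FDP}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Condition}
\newtheorem{defi}{Definition}
\newtheorem{res}{Result}
\newtheorem{proc}{Procedure}

\begin{document}
\title{False Discovery Rate Control for IPAD without Algorithmic Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The IPAD procedure of Fan, Lv, Sharifvaghefi and Uematsu generates knockoff variables from a factor model fitted to the same sample that is used for selection. Its false discovery rate (FDR) guarantee assumes that the selection algorithm is stable and that the sparsity $s$ is of smaller order than $(n\wedge p)^{1/3}$. We remove the stability assumption without changing the procedure. If the regression errors are Gaussian, or merely have a Gaussian component, IPAD with Gaussian knockoff noise has FDR at most $q+C\{s\log^9p/(n\wedge p)\}^{1/2}$ at target level $q$. This requires no signal strength condition and no parametric model for the idiosyncratic errors. For general sub-Gaussian regression errors with variance bounded below, we prove asymptotic FDR control up to sparsity $(n\wedge p)^{2/5}$, and up to $n\wedge p$ when a fixed fraction of the signals is strong, apart from logarithmic factors. A counterexample shows that the FDR can be arbitrarily close to one when $s$ is within a logarithmic factor of $n\wedge p$, and also when $s$ is fixed and the error variance vanishes.
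\end{abstract}

\textit{Running title}: IPAD without algorithmic stability

\section{Introduction}
Selecting a few predictors from a large panel of correlated series is a basic task in economics and finance. The selection is interpretable only if the share of wrongly selected predictors is under control. The knockoff filter \cite{BC} and its model-X version \cite{CFJL} control the expectation of this share, the false discovery rate (FDR), without p-values. Model-X knockoffs require the covariate distribution, which in practice is estimated from the sample at hand. Whether the guarantee survives this step is the subject of this paper.

Several lines of work address the question. For arbitrary knockoff statistics, \cite{BCS} bounded the FDR inflation through an empirical Kullback--Leibler divergence. Their working distribution must not depend on the sample, and the divergence must be small. Exact control was obtained in \cite{HJ} by conditioning on a sufficient statistic, for example in sparse graphical models. For Gaussian covariates, \cite{RANK} used sample splitting and a continuity condition on the FDR as a function of the working model.

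For covariates driven by latent factors, \cite{IPAD} introduced intertwined probabilistic factors decoupling (IPAD). It combines principal component estimates with the Lasso coefficient difference (LCD) statistic and needs no sample splitting. The main theorem of \cite{IPAD} gives asymptotic FDR control, but the central difficulty, the discontinuity of the knockoff filter, is handled there by assuming algorithmic stability.

The closest later works are \cite{ARK}, which treats in-sample estimation by coupling approximate and exact knockoffs, and \cite{FGLX}, which shows that matching two moments can suffice. Both rest on a law of large numbers for the null statistics, and hence need a diverging number of discoveries and weak dependence among the nulls. They are worked out for marginal correlations and for least-squares or debiased Lasso coefficients. The LCD statistics, most of which are exactly zero, are not covered. The recent survey \cite{Mal} lists this type of robustness among the open directions for FDR control.

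Our contributions are threefold. First, when the regression errors have a Gaussian component, we prove FDR control for IPAD at an explicit rate and for nearly linear sparsity. Nothing is assumed about stability or signal strength, and the distribution of the idiosyncratic errors may be misspecified. To our knowledge, this is the first such guarantee for LCD statistics with plug-in knockoffs estimated in sample. Second, we remove the stability assumption for all nondegenerate sub-Gaussian regression errors. Third, we show that the sparsity range is sharp up to logarithms and that the nondegeneracy cannot be dropped.

Section \ref{sec:model} describes the model and reviews IPAD. Section \ref{sec:theory} states the results, and Section \ref{sec:disc} records what remains open. All proofs are in the Appendix.

\section{Model setting and the IPAD procedure}\label{sec:model}
\subsection{Model setting}
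We observe $y\in\R^n$ and $X\in\R^{n\times p}$, $p\ge3$, from the model
\[
y=X\beta+\ep,\qquad X=F\Lambda'+E,
\]
with latent factors $F\in\R^{n\times r}$, loadings $\Lambda\in\R^{p\times r}$ and idiosyncratic errors $E$. As in the theory of \cite{IPAD}, $r$ is fixed and known. Let $\cS^0$ be the support of $\beta$, let $\cS^1$ be its complement, the set of null variables, and put $s=|\cS^0|\vee1$. For a selected set $\widehat\cS$, define $\FDP=|\widehat\cS\cap\cS^1|/(|\widehat\cS|\vee1)$ and $\FDR=\E\FDP$. The target level is $q\in(0,1)$.

\subsection{Review of IPAD}\label{sec:review}
We say that a threshold $t>0$ \emph{passes} for $W\in\R^p$ if
\[
1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\}.
\]
The knockoff+ rule selects $\{j:W_j\ge T\}$, where $T$ is the smallest nonzero $|W_j|$ that passes, and $T=\infty$ if none does.

\begin{proc}[IPAD \cite{IPAD}]\label{proc}\normalfont\leavevmode
\begin{enumerate}
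\item[1)] Let $\widehat P$ be the projection onto the $r$ leading left singular vectors of $X$, and compute from $X$ a working distribution $\widehat G$ for the entries of $E$.
\item[2)] Set $\widetilde X=\widehat PX+\widetilde E$, where, given $(X,y)$, the entries of $\widetilde E$ are i.i.d.\ from $\widehat G$.
\item[3)] Let $\hat\beta\in\R^{2p}$ minimize $(2n)^{-1}\|y-[X,\widetilde X]b\|_2^2+\lambda\|b\|_1$. Apply the knockoff+ rule to the LCD statistics $W_j=|\hat\beta_j|-|\hat\beta_{j+p}|$.
\end{enumerate}
\end{proc}
The implementation in \cite{IPAD} uses the \emph{Gaussian working distribution} $\widehat G=N(0,\hat\sigma_e^2)$, where $\hat\sigma_e^2=\|X-\widehat PX\|_F^2/(np)$. The theory there takes $\lambda=C_0n^{-1/2}\log p$ and a correctly specified parametric $\widehat G$. Its main conclusion is the following; we use the numbering of the arXiv version.

\begin{res}[{\cite[Theorem 1]{IPAD}}]\label{res:old}
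Assume Conditions 1--6 of \cite{IPAD}, and that the Lasso has at most $k_0/2$ nonzero coefficients. If $(k_0^{1/2}+s^{3/2})\tilde c_{np}\to0$, where $\tilde c_{np}=p^{-1/2}\log n+n^{-1/2}\log p$, then $\FDR\le q+o(1)$.
\end{res}

Condition 6 is the stability assumption. For every set $\mathcal A$ of at most $k_0$ variables, it asks that the selection from $\mathcal A$ hardly change while the Gram matrix and the covariances with the response range over a box around their population values. The radius of the box is of order $(k_0^{1/2}+s^{3/2})\tilde c_{np}$.

This assumption fails whenever $k_0\to\infty$, because the radius then exceeds $2\lambda$. Indeed, let $\mathcal A$ consist of $\lceil1/q\rceil$ null variables. At the center of the box all $W_j$ vanish by symmetry, so nothing is selected. Now increase slightly the magnitude of each original coefficient. By the Karush--Kuhn--Tucker (KKT) conditions, the new vector solves the Lasso for a covariance vector within $2\lambda$ of the center, and at that point all of $\mathcal A$ is selected. Growing models therefore need a different argument.

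\section{Asymptotic properties of IPAD without stability}\label{sec:theory}
We list our conditions in Section \ref{sec:cond}, establish FDR control in Section \ref{sec:fdr}, and show where it breaks down in Section \ref{sec:fail}.

\subsection{Technical conditions}\label{sec:cond}
We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. Fix $M>1$. The constants $C,C_0,C_1,c$ depend only on $(M,r,q)$. Put
\[
L=\log p,\qquad\theta=n^{1/2}\lambda,\qquad k=\lceil s\theta^2L\rceil,\qquad\delta_0=\{L/(n\wedge p)\}^{1/2}.
\]

\begin{con}[Errors]\label{c1}\normalfont
The vector $\ep$ and the matrix $E$ are independent. Each has i.i.d.\ entries with mean zero and sub-Gaussian norm at most $M$. Their variances $\sigma^2$ and $\sigma_e^2$ are at least $1/M$.
\end{con}

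\begin{con}[Factors and loadings]\label{c2}\normalfont
The matrices $F$ and $\Lambda$ are nonrandom with $\|F\|_\infty\vee\|\Lambda\|_\infty\le M$, and the eigenvalues of $F'F/n$ and $\Lambda'\Lambda/p$ are at least $1/M$.
\end{con}

\begin{con}[Working distribution]\label{c3}\normalfont
There are $\delta\ge\delta_0$, $\pi\ge0$, and a nonrandom distribution $G_0$ with mean zero, variance $\sigma_e^2$ and sub-Gaussian norm at most $M$, such that the following holds with probability at least $1-\pi$. The distribution $\widehat G$ has mean zero, and $\|\widehat G^{-1}-G_0^{-1}\|_{\psi_2}\le M\delta$, where the quantile functions are viewed as random variables on $(0,1)$.
\end{con}

Random factors independent of $(E,\ep)$ are covered by conditioning, at the cost of the probability that Condition \ref{c2} fails. They may be serially dependent. We need neither eigenseparation nor an assumed bound on the Lasso model size, which we prove to be $O(k)$.

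The distribution $G_0$ need not be that of the entries of $E$. By Lemma \ref{lem:design}(c), the Gaussian working distribution satisfies Condition \ref{c3} with $\delta=\delta_0$ and $\pi=O(p^{-4})$ under Conditions \ref{c1}--\ref{c2} alone, once $\delta_0$ is small and $M$ is enlarged. The centered parametric families of \cite{IPAD} are also covered. Since the quantile coupling is optimal for convex costs, their Condition 4 and Lemma 3 give Condition \ref{c3} with $\delta=\delta_0\vee\tilde c_{np}^{1/2}$ and $\pi\to0$.

\subsection{FDR control}\label{sec:fdr}
We say that the regression errors have a \emph{Gaussian component} if $\ep_1$ is distributed as the sum of an $N(0,\tau^2)$ variable, $\tau\ge1/M$, and an independent variable.

\begin{thm}[FDR control for nearly linear sparsity]\label{thm1}
Assume Conditions \ref{c1}--\ref{c3} and $\lambda\ge C_0(L/n)^{1/2}$ with $C_0$ large enough. If the regression errors have a Gaussian component, then Procedure \ref{proc} satisfies
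\[
\FDR\le q+\pi+C\delta\theta k^{1/2}L^{3/2}.
\]
In particular, with the Gaussian working distribution and $\lambda=C_0n^{-1/2}\log p$,
\[
\FDR\le q+C\Big(\frac{s\log^9p}{n\wedge p}\Big)^{1/2}.
\]
\end{thm}

The bound is uniform over all $\beta$ with at most $s$ nonzero entries. The proof shows that a small change of the design can be undone \emph{exactly}, as far as the Lasso solution is concerned, by a small change of the regression errors. The latter has likelihood ratio close to one, so no continuity of the filter is needed. We apply this to one null variable at a time and finish with the leave-one-out argument of \cite{BCS}.

Any sub-Gaussian errors acquire a Gaussian component if independent Gaussian noise is added to $y$. The next theorem dispenses with the component, and so applies also to discrete errors.

\begin{thm}[FDR control for general errors]\label{thm2}
Assume Conditions \ref{c1}--\ref{c3} and $\lambda\ge C_0(L/n)^{1/2}$ with $C_0$ large enough. Let $\nu=\delta_0k+\delta Lk^{1/2}$.
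\begin{enumerate}
\item[(a)] Procedure \ref{proc} satisfies $\FDR\le q+\pi+C(\nu k^{1/4}L^8)^{1/7}$.
\item[(b)] If at least $s/M$ coefficients satisfy $|\beta_j|\ge C_1\lambda$ with $C_1$ large enough, then also
\[
\FDR\le q+\pi+C(\nu^2L/s)^{1/3}+C(L/s)^{1/2}.
\]
\end{enumerate}
\end{thm}

Take $\lambda=C_0n^{-1/2}\log p$. For the centered parametric families of \cite{IPAD}, part (a) gives $\FDR\le q+o(1)$ under the growth condition of Result \ref{res:old}, up to logarithms. For the Gaussian working distribution it does so whenever $s\log^{10}p=o((n\wedge p)^{2/5})$. Under the signal condition in (b), it is enough that $s\log^8p+\log^{30}p=o(n\wedge p)$; use (a) when $s\le L^2$ and (b) otherwise.

\subsection{Failure of FDR control}\label{sec:fail}
\begin{thm}[Counterexample]\label{thm3}
Fix $q,\epsilon\in(0,1)$ and $C_0>0$. Let $p\to\infty$, $n=p^{10}$, $r=2$ and $\lambda=C_0n^{-1/2}\log p$. Let $F$, $E$ and $\ep$ be independent, with i.i.d.\ Rademacher, $N(0,1)$ and $N(0,\sigma^2)$ entries. Suppose that $s\ge16$ is even,
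\[
s=o(p)\qquad\text{and}\qquad\sigma=o\big(sp^{-1}\log^{1/2}p\big).
\]
Then there are loadings as in Condition \ref{c2} and vectors $\beta$ with $s$ nonzero entries for which Procedure \ref{proc} with the Gaussian working distribution has $\liminf\FDR\ge1-\epsilon$. The Lasso has $O(s)$ nonzero coefficients with probability tending to one.
\end{thm}

The choice $\sigma=1$ and $s\asymp p/\log^{1/4}p$ shows that the range $s\log^9p=o(n\wedge p)$ of Theorem \ref{thm1} cannot be enlarged to $s=o(n\wedge p)$. The choice $s=16$ and $\sigma=1/p$ satisfies Conditions 1--5 and the growth condition of \cite{IPAD}. Thus stability cannot simply be deleted from Result \ref{res:old}, whereas Theorem \ref{thm2} shows that a lower bound on the error variance can take its place. The failure comes from the idiosyncratic errors that $\widehat PX$ passes on to the knockoffs, an effect that persists however large $n$ is.

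\section{Discussions}\label{sec:disc}
IPAD controls the FDR under assumptions on the data-generating process alone, and the Gaussian working distribution used in practice needs no Gaussian idiosyncratic errors. For regression errors with a Gaussian component, the admissible sparsity, expressed in terms of $n\wedge p$, is determined up to logarithms.

One case is left open. For $s$ between $(n\wedge p)^{2/5}$ and $n\wedge p$, we do not cover errors without a Gaussian component when almost all signals are weak. In addition, our counterexample has $n\gg p$, so it does not decide what happens for $s$ of order $n$ when $p\gg n$. We have not optimized the logarithmic factors or the exponents $1/7$ and $1/3$.

\newpage
\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\begin{center}\textbf{\Large Appendix}\end{center}

Section \ref{secA} proves the theorems, Section \ref{secB} contains the key lemmas, and Section \ref{secC} contains the remaining technical lemmas. The following conventions apply everywhere except in the proof of Theorem \ref{thm3}, which uses only the Lasso notation.

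We write $\lesssim$ for inequality up to a constant, and ``w.h.p.'' for ``with probability at least $1-Cp^{-4}$''. By rescaling we take $\sigma=\sigma_e=1$. Replacing $\widehat G$ by $G_0$ on the exceptional event of Condition \ref{c3} changes the FDR by at most $\pi$, so we take $\pi=0$. We generate $\widetilde E=\widehat G^{-1}(\Upsilon)$ and $E^0=G_0^{-1}(\Upsilon)$ entrywise from an independent uniform matrix $\Upsilon$. The bounds of Theorems \ref{thm1}--\ref{thm2} are trivial unless
\begin{equation}\label{small}
\delta_0k^{1/2}+\delta L^{3/2}\le c
\end{equation}
for a small constant $c$, which we assume. Then $p$ is large, $L^2\le k\le c^2(n\wedge p)/L$, and $\log(np)/n\lesssim\delta_0^2$. Put
\[
\alpha=\delta_0k^{1/2}+\delta,\qquad h_0=L^{-1/2},\qquad\|v\|_*=\|v\|+k^{-1/2}\|v\|_1.
\]
Subscripts $l$ and $\cI$ on a matrix select a column and a set of columns.

\textit{Lasso notation.} Let $b^0=n^{1/2}(\beta',0')'\in\R^{2p}$. For a matrix $Z$ with $2p$ columns and a vector $\ep$, let $b=b(Z,\ep)$ minimize
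\[
\tfrac12\|\ep-Z(b-b^0)\|^2+\theta\|b\|_1,
\]
and put $d=b-b^0$, $\rho=\ep-Zd$ and $W_j=|b_j|-|b_{j+p}|$. Procedure \ref{proc} corresponds to $Z=n^{-1/2}[X,\widetilde X]$. The KKT conditions read $Z'\rho\in\theta\,\partial\|b\|_1$, or equivalently $b=\soft(b+Z'\rho)$, where $\soft$ is soft thresholding at $\theta$. Since $\rho$ is the projection of $Zb^0+\ep$ onto a convex set, $\rho$ and $Zd$ are 1-Lipschitz in $\ep$. The \emph{near-active set} is $\cB=\{l:|Z_l'\rho|\ge\theta-h_0\}$.

Let $U=F(F'F)^{-1/2}$ and $\Gamma=\binom\Lambda\Lambda(F'F/n)^{1/2}$, so that $U\Gamma'=n^{-1/2}[F\Lambda',F\Lambda']$. The rows $\gamma_l'$ of $\Gamma$ are bounded, and $\gamma_{j+p}=\gamma_j$. For $a\in\R^{2p}$ define the \emph{margins}
\[
m_j(a)=(|a_j|\vee|a_{j+p}|)-\{(|a_j|\wedge|a_{j+p}|)\vee\theta\},\qquad j\le p.
\]
Each is 2-Lipschitz in $(a_j,a_{j+p})$ for the max-norm. If $b=\soft(a)$, then $|W_j|=m_j(a)\vee0$.

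\begin{defi}\label{def}\normalfont
A design $Z$ is \emph{good} if $Z=U\Gamma'+H$, where $U$ has $r$ orthonormal columns and
\begin{equation}\label{good}
|v'(H'H-I)w|\lesssim\alpha\|v\|_*\|w\|_*,\qquad\|U'Hv\|\lesssim\alpha\|v\|_*\qquad(v,w\in\R^{2p}).
\end{equation}
A vector $\xi\in\R^{2p}$ is \emph{well spaced} if $\|\xi\|_\infty\lesssim L^{1/2}$ and $a(u)=b^0+\Gamma u+\xi$ satisfies
\begin{equation}\label{spaced}
\#\{j:|m_j(a(u))-t|\le h\}\lesssim hL^{1/2}\,\#\{j:m_j(a(u))>t+h\}+L
\end{equation}
for all $\|u\|\le p$, $t\ge0$ and $0<h\le3h_0$. A vector $\ep$ is \emph{regular} for $Z$ if $\|U'\ep\|+\|H'\ep\|_\infty\lesssim L^{1/2}$ and, for some well spaced $\xi$, $|H_l'\ep-\xi_l|\le h_0$ for all but at most two $l$.
\end{defi}
For the IPAD design, $U$ is the matrix defined above. The constants in Definition \ref{def} are fixed first, large enough for the designs considered below, and $C_0$ and $c$ are chosen afterwards. For a good design,
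\begin{equation}\label{RE}
\|Zv\|\ge\|(I-UU')Hv\|\ge\|v\|/2\quad\text{whenever }\|v\|_*\lesssim\|v\|,
\end{equation}
and in particular for vectors with $O(k)$ nonzero entries.

We use the following special case of \cite[Theorem 1.1]{Za}, written as a coupling by Strassen's theorem. Conditional applications are justified by \cite{MP}.

\begin{res}[\cite{Za}]\label{res:Z}
Let $x_i$ be independent with mean zero, variance one and $\|x_i\|_{\psi_2}\lesssim1$. Let $w_i$ be nonrandom vectors of fixed dimension with $\|w_i\|\le\omega$. For each $t>0$, the sum $\sum_iw_ix_i$ can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $t$ with probability at most $C\exp(-ct/\omega)$.
\end{res}

\section{Proofs of main results}\label{secA}
\subsection{Proof of Theorem \ref{thm1}}
Put $\eta=\delta\theta k^{1/2}$. We may assume $\eta L^{3/2}\le c$. Fix a null index $j$. We compare IPAD with a problem in $\R^{n+2}$ that is exactly symmetric in the pair $(j,j+p)$.

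\textbf{Step 1: the symmetric problem.} Let $A=n^{-1/2}[E_j,E^0_j]$, and let $J\in\R^{2\times2p}$ extract coordinates $j$ and $j+p$. Let $\check P$ be computed like $\widehat P$ from $X$ without column $j$. Define
\begin{equation}\label{loo}
\check Z_j=\check Z_{j+p}=U\gamma_j,\qquad\check Z_l=n^{-1/2}X_l,\quad\check Z_{l+p}=n^{-1/2}(\check PX_l+E^0_l)\quad(l\le p,\ l\ne j).
\end{equation}
The matrix $\check Z$ is independent of $A$. Write $\ep=\mu+\tau g^{(1)}$, where $g=(g^{(1)},g^{(2)})\sim N(0,I_{n+2})$ is independent of $\mu$ and the design. The entries of $\mu$ are centered and sub-Gaussian, so $n^{-1/2}\|\mu\|_\infty\lesssim\delta_0$ w.h.p. Result \ref{res:Z}, applied given $\mu$, yields a vector $\chi$ such that $\|\chi-A'\mu\|\lesssim\delta L$ w.h.p.\ and $\chi\sim N(0,n^{-1}\|\mu\|^2I_2)$ given $(\mu,\check Z,g)$. Set
\[
Z^\circ=\binom{\check Z}{J},\qquad\mu^\circ=\binom\mu\chi,\qquad\ep^\circ=\mu^\circ+\tau g.
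\]
Let $W^\circ$ be the LCD vector of the minimum-norm solution $b(Z^\circ,\ep^\circ)$. Exchanging the last two entries of $\ep^\circ$ preserves the joint law of $(Z^\circ,\ep^\circ)$ and exchanges coordinates $j$ and $j+p$ of the solution. Hence the law of $W^\circ$ is invariant under a change of its $j$th sign.

\textbf{Step 2: reflecting the actual problem.} We have $\|A'A-I\|\lesssim\delta$ w.h.p., so $O=A(A'A)^{-1/2}$ has orthonormal columns and $\|O-A\|\lesssim\delta$. By Lemma \ref{lem:design}(b), w.h.p.
\[
Z=\check Z+OJ+\bar\Delta,\qquad\|\bar\Delta v\|\lesssim\delta\|v\|_*.
\]
The matrix $Q=I-\binom{O}{-I_2}\binom{O}{-I_2}'$ is orthogonal. It maps $\binom O0$ to $\binom0{I_2}$ and fixes $\mu^\bullet=\binom{\mu}{O'\mu}$. Appending two zero rows to $Z$ and then applying $Q$ does not change the Lasso solutions. Therefore, given everything except $g$, the IPAD solution has the law of $b(Z^\circ+\Delta,\mu^\bullet+\tau g)$, where
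\[
\Delta=Q\binom Z0-Z^\circ=\binom{\bar\Delta}0-\binom{O}{-I_2}O'(\check Z+\bar\Delta).
\]

\textbf{Step 3: the hypotheses of Lemma \ref{lem:transport}.} All bounds in this step hold w.h.p. Sub-Gaussian tails and independence give
\[
\max_l\|O'\check Z_l\|\lesssim\delta,\qquad\|\bar\Delta'\ep\|_\infty\lesssim\delta L^{1/2},\qquad\|O'\ep\|+\|A'\mu\|+\|\chi\|+\|g^{(2)}\|\lesssim L^{1/2}.
\]
Thus $\max_l\|\Delta_l\|\lesssim\delta$ and $\|\mu^\circ-\mu^\bullet\|\lesssim\delta L\le\eta$.

Write $Z^\circ=\binom U0\Gamma'+H^\circ$. Then $H^\circ v=\binom{(H-\bar\Delta)\bar v}{Jv}$, where $\bar v$ is $v$ with coordinates $j$ and $j+p$ set to zero. By Lemmas \ref{lem:design}--\ref{lem:scores}, $Z^\circ$ is good and $\ep^\circ$ is regular for it, with $j$ and $j+p$ as the two exceptions.

Let $d$ and $\rho=(\rho^{(1)},\rho^{(2)})$ belong to the problem $(Z^\circ,\ep^\circ)$, so that $\rho^{(1)}=\ep-\check Zd$. Lemma \ref{lem:lasso} gives $\|d\|_*+\|\check Zd\|\lesssim k^{1/2}$ and $\|U'\rho^{(1)}\|\lesssim\theta$. The KKT conditions at $j$ and $j+p$ then give $\|\rho^{(2)}\|\lesssim\theta$.

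If $\chi$ is replaced by a fixed vector, $\check Zd$ becomes independent of $A$. Hence $\|A'\check Zd\|\lesssim\delta\|\check Zd\|$ holds simultaneously for all values of $\chi$ in a $p^{-1}$-net of the ball of radius $p$. As $\check Zd$ is 1-Lipschitz in $\chi$, the actual value satisfies $\|O'\check Zd\|\lesssim\delta k^{1/2}$. It follows that $\|\Delta d\|\lesssim\delta k^{1/2}$ and $\|O'\rho^{(1)}-\rho^{(2)}\|\lesssim\theta$. For $|\cI|\le k$ we obtain
\[
\|\Delta_\cI'\rho\|\le\|\bar\Delta_\cI'\ep\|+\|\bar\Delta_\cI\|\,\|\check Zd\|+\|O'(\check Z+\bar\Delta)_\cI\|_F\,\|O'\rho^{(1)}-\rho^{(2)}\|\lesssim\eta.
\]

\textbf{Step 4: conclusion.} Let $\phi_j$ be as in Lemma \ref{lem:loo}, with all thresholds allowed, and let $W^{(j)}$ be $W$ with its $j$th sign changed. Apply Lemma \ref{lem:transport} given everything except $g$, and average using Jensen's inequality. Passing from $W$ to $W^\circ$, changing the $j$th sign, and passing back gives
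\[
\E\phi_j(W)\le e^{C\eta L^{3/2}}\,\E\phi_j(W^{(j)})+Cp^{-2}.
\]
Summing over $j\in\cS^1$ and using Lemma \ref{lem:loo}, we get $\FDR\le qe^{C\eta L^{3/2}}+C/p$. Since $\eta\ge p^{-1/2}$, Theorem \ref{thm1} follows.

\subsection{Proof of Theorem \ref{thm2}}
\textbf{Step 1: a Gaussian reference problem.} Take $(\zeta,\xi)$ from Lemma \ref{lem:scores}, and mark by a star the Lasso problem with design $Z^*=\binom{\Gamma'}{I}$ and noise $\binom\zeta\xi$. Its solution is unique. Exchanging $\xi_j$ and $\xi_{j+p}$ for a null $j$ changes only the sign of $W^*_j$. So, given $|W^*|$ and the nonnull signs, the signs of the nonzero null $W_j^*$ are independent fair coins.

The design $Z^*$ is good, with $U^*=\binom{I_r}0$ and $H^*=\binom0I$, and its noise is regular w.h.p. We work on the event where Lemmas \ref{lem:design}--\ref{lem:scores} hold and Lemma \ref{lem:lasso} applies to both problems. Put $u=U'\rho$ and $u^*=\zeta-\Gamma'd^*$. Direct calculation gives
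\[
b^*+{Z^*}'\rho^*=a(u^*),\qquad b+Z'\rho=a(u)+e,\qquad u-u^*=-\Gamma'(b-b^*)+\bar e,
\]
where $e=(H'\ep-\xi)-(H'H-I)d-H'U\Gamma'd$ and $\bar e=U'\ep-\zeta-U'Hd$. Since $\|d\|_*\lesssim k^{1/2}$ and $\|\Gamma'd\|=\|U'Zd-U'Hd\|\lesssim k^{1/2}$, we deduce from \eqref{good} that
\begin{equation}\label{ebound}
\|\bar e\|\lesssim\nu,\qquad\|e_\cI\|^2\lesssim\nu^2(1+|\cI|/k)\quad\text{for all }\cI.
\end{equation}
The vector $v=b-b^*$ has $O(k)$ nonzero entries. Monotonicity of the subdifferential gives $v'\{\Gamma(u-u^*)+e-v\}\ge0$, that is, $\|v\|^2+\|\Gamma'v\|^2\le v'e+\bar e'\Gamma'v$. Therefore
\begin{equation}\label{close}
\|b-b^*\|+\|u-u^*\|\lesssim\nu,\qquad\|a(u)+e-a(u^*)\|_\infty\lesssim\nu.
\end{equation}

\textbf{Step 2: comparing counts.} Let $N(t)=\#\{j:|W_j^*|\ge t\}$. Let $D(t)$ be the number of $j$ for which $\sgn(W_j)1\{|W_j|\ge t\}\ne\sgn(W_j^*)1\{|W_j^*|\ge t\}$. We claim that
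\begin{equation}\label{disc}
D(t)\lesssim hL^{1/2}N(t)+L+\nu^2/h^2\qquad(t>0,\ 0<h\le h_0).
\end{equation}
Since $D(t)\lesssim k$, we may assume $\nu^2/h^2\le ck$. Call $j$ exceptional if $|W_j-W_j^*|\vee|e_j|\vee|e_{j+p}|>h$. By \eqref{ebound}--\eqref{close}, there are $O(\nu^2/h^2)$ such indices.

Any other $j$ counted by $D(t)$ has both $|W_j|$ and $|W_j^*|$ within $h$ of $t$, and one of them is nonzero. If $W_j^*\ne0$, then $|m_j(a(u^*))-t|\le h$. If $W_j\ne0$, then $|m_j(a(u))-t|\le3h$. Bound the two counts by \eqref{spaced}. A nonexceptional $j$ with $m_j(a(u^*))>t+h$ or $m_j(a(u))>t+3h$ has $|W_j^*|\ge t$, and \eqref{disc} follows.

\textbf{Step 3: part (a).} We may assume that $\Theta=\nu k^{1/4}L^8$ is small. Put $\kappa=\Theta^{3/14}/L$ and $K=\lceil L^2/\kappa^2\rceil$. Then $K\le p-2$, because $\Theta\ge p^{-1/2}$. Take $h=\kappa\{L(N(t)\vee K)\}^{-1/2}$ in \eqref{disc}. Since $N(t)\lesssim k$, $\nu^2Lk^{1/2}\le\kappa^3$ and $\nu^2L^2\le\kappa^4$, we get
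\[
D(t)\lesssim\kappa(N(t)\vee K)^{1/2}\qquad\text{for all }t>0.
\]
By \eqref{close} and Lemma \ref{lem:ties}, $W$ and $W^*$ have the same top-$K$ list outside an event of probability $O(K^2\nu L^{1/2}+p^{-4})$. This is $O(\Theta^{1/7})$, because $L^{1/2}\le k^{1/4}$. As $(L\kappa)^{2/3}=\Theta^{1/7}$, part (a) follows from Lemma \ref{lem:filter}(b).

\textbf{Step 4: part (b).} We may assume that $\vartheta=(\nu^2L/s)^{1/3}$ and $L/s$ are small. Put $t_0=C_1\theta/2$. Since $\|d\|^2\lesssim s\theta^2$, at most $Cs/C_1^2$ indices satisfy $|W_j-|b_j^0||\ge t_0$. For large $C_1$, at least $s/(2M)$ indices therefore have $W_j\ge t_0$, and at most $qs/(4M)$ have $W_j\le-t_0$. So $t_0$ passes and $|\widehat\cS|\ge s/(2M)$.

With $h=\vartheta h_0$, \eqref{disc} gives $D(T)\lesssim\vartheta N(T)+L+\vartheta s$. Together with $N(T)\le2|\widehat\cS|+D(T)$, this yields $D(T)\lesssim\vartheta|\widehat\cS|+L$ and $N(T)\lesssim|\widehat\cS|$. Lemma \ref{lem:filter}(a) now gives $\FDP\le q+C\vartheta+C(L/s)^{1/2}$ w.h.p., which proves part (b).

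\subsection{Proof of Theorem \ref{thm3}}
\textbf{Step 1: the model.} Let $m=s/2$ and $K_2=1$. Fix an integer $K_1\ge2/q$ with $K_1/(K_1+2)\ge1-\epsilon$, and let $e_1,e_2$ be the unit vectors of $\R^2$. For $i=1,2$, take $m$ signals with loading $e_i/2$ and $\beta_j=1$, and a set $\mathcal N_i$ of $K_im$ nulls with loading $e_i$. Split the remaining nulls as evenly as possible between the loadings $(1/2,1/8)'$ and $(1/2,0)'$. Then
\begin{equation}\label{inv}
p(\Lambda'\Lambda)^{-1}\to\begin{pmatrix}8&-32\\-32&256\end{pmatrix}.
\end{equation}
Let $\Pi=\Lambda(\Lambda'\Lambda)^{-1}\Lambda'$. In this proof $\Gamma=\binom\Lambda\Lambda$, with rows $\gamma_l'$, and $\Sigma=I+\Gamma\Gamma'$.

We have $\|X'X/n-\Lambda\Lambda'-I\|=O_P(p^{-7/2})$ by \cite[Theorem 4.6.1]{V}. Also $\widehat PX=X\widehat\Pi$, where $\widehat\Pi$ projects onto the two leading right singular vectors. The Davis--Kahan theorem gives $\|\widehat\Pi-\Pi\|=O_P(p^{-9/2})$, and hence $\hat\sigma_e^2=1-2/p+O_P(p^{-3})$. In spectral norm, therefore,
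\begin{equation}\label{gram}
Z'Z=\Sigma+\begin{pmatrix}0&\Pi\\\Pi&\Pi-(2/p)I\end{pmatrix}+O_P(p^{-3}).
\end{equation}
In particular $\|Z'Z-\Sigma\|_\infty=O_P(1/p)$. Moreover, $\|Z'\ep\|_\infty=O_P(\sigma L^{1/2})=o_P(m\theta/p)$.

\textbf{Step 2: the Lasso solution.} We use the primal--dual witness method \cite{Wa}. Let $\cI$ consist of the signals, the variables in $\mathcal N_1\cup\mathcal N_2$, and the knockoffs of the latter. Put
\[
x_i=\frac{m-4}{m+8K_im+4}\in\Big[\frac1{20K_i},\frac1{8K_i}\Big],\qquad u=(1+x_1,1+x_2)',
\]
and $d_l^0=\theta(\gamma_l'u-1)1\{l\in\cI\}$. The choice of $x_i$ gives $\Gamma'd^0=-\theta u$, so $(\Sigma d^0)_\cI=-\theta\mathbf 1$. Also $|\gamma_l'u|\le45/64$ for $l\notin\cI$.

Let $d$ be supported on $\cI$ and solve $Z_\cI'(\ep-Zd)=\theta\mathbf 1$. Then
\[
\Sigma_{\cI\cI}(d-d^0)_\cI=Z_\cI'\ep-\{(Z'Z-\Sigma)d\}_\cI.
\]
Let $\bar\Gamma$ consist of the rows of $\Gamma$ in $\cI$. Since $|\cI|=O(m)$ and $\bar\Gamma'\bar\Gamma\succeq mI$, both $\Sigma_{\cI\cI}^{-1}=I-\bar\Gamma(I+\bar\Gamma'\bar\Gamma)^{-1}\bar\Gamma'$ and $\bar\Gamma'\Sigma_{\cI\cI}^{-1}=(I+\bar\Gamma'\bar\Gamma)^{-1}\bar\Gamma'$ are bounded operators for the max-norm. As $m/p\to0$, we obtain
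\[
\|d-d^0\|_\infty+\|\Gamma'(d-d^0)\|=o_P(\theta).
\]
So, with probability tending to one, $b^0+d$ is positive on $\cI$, while $|Z_l'(\ep-Zd)|=\theta|\gamma_l'u|+o_P(\theta)<\theta$ uniformly off $\cI$. Hence $b^0+d$ is the unique Lasso solution.

\textbf{Step 3: the signs.} Let $d^X$ denote the first $p$ coordinates of $d$. Then $\Lambda'd^X=-\theta v+o_P(m\theta)$, where $v_i=1+x_i+K_imx_i\in[1+m/20,(9+m)/8]$. For $j\in\mathcal N_1$, subtract the KKT equations for $j$ and $j+p$. By \eqref{inv}--\eqref{gram}, uniformly in such $j$,
\[
W_j=(\Pi d^X)_j-\frac2pd_{j+p}+o_P\Big(\frac{m\theta}p\Big)=\frac\theta p\{32v_2-8v_1-2x_1+o_P(m)\}.
\]
Since $32v_2-8v_1-2x_1\ge0.6m$, all $K_1m$ of these statistics are positive with probability tending to one. Only the $m$ statistics in $\mathcal N_2$ can be negative, and $1+m\le qK_1m$. Thus the smallest nonzero magnitude passes, all of $\mathcal N_1$ is selected, and $\FDP\ge K_1/(K_1+2)$. This proves Theorem \ref{thm3}.

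\section{Some key lemmas and their proofs}\label{secB}
\subsection{Lemma \ref{lem:lasso} and its proof}
\begin{lem}\label{lem:lasso}
Let $Z$ be good, and let $\ep$ be within distance one of a regular vector $\bar\ep$. Then $b(Z,\ep)$ is unique, and
\[
\|d\|_*+\|Zd\|\lesssim\theta s^{1/2},\qquad|\cB|\lesssim k,\qquad\|U'\rho\|\lesssim\theta.
\]
\end{lem}
\noindent\textit{Proof}. For large $C_0$ we have $\|Z'\ep\|_\infty\le\theta/2$. The usual basic inequality \cite{BRT} gives
\[
\|Zd\|^2\le3\theta\sum_{l\in\cS^0}|d_l|-\theta\sum_{l\notin\cS^0}|d_l|.
\]
Hence $\|d\|_1\le4s^{1/2}\|d\|$ and $\|d\|_*\le5\|d\|$, and the first bound follows from \eqref{RE}.

Put $u=U'\rho$, so that $Z'\rho=\Gamma u+H'\bar\ep+H'(\rho-\bar\ep)$. Here $\|\rho-\bar\ep\|\lesssim\theta s^{1/2}$, and so $\|u\|\le p$. The set $\cI=\{l:|H_l'(\rho-\bar\ep)|>h_0\}$ satisfies
\[
|\cI|h_0^2\le\|H_\cI\|^2\|\rho-\bar\ep\|^2\lesssim(1+\alpha|\cI|/k)s\theta^2,
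\]
whence $|\cI|\lesssim k$. Call a pair $(j,j+p)$ ordinary if it avoids $\cI$, $\cS^0$ and the two exceptions in Definition \ref{def}. All but $O(k)$ pairs are ordinary.

On an ordinary pair, $|Z_l'\rho-a_l(u)|\le2h_0$. Since $\|Z'\rho\|_\infty\le\theta$, its margin is at most $2h_0$. If the pair meets $\cB$, its margin is also at least $-3h_0$. By \eqref{spaced} with $t=0$ and $h=3h_0$, there are $O(k)$ such pairs, so $|\cB|\lesssim k$. All solutions have the same fit and are supported on $\cB$, so uniqueness follows from \eqref{RE}.

Finally, $|\gamma_j'u|\lesssim\theta$ on ordinary pairs. By Condition \ref{c2} and \eqref{small}, the sum of $\gamma_j\gamma_j'$ over these pairs has smallest eigenvalue of order $p$. Thus $\|u\|\lesssim\theta$.

\subsection{Lemma \ref{lem:transport} and its proof}
\begin{lem}\label{lem:transport}
Let $\eta=\delta\theta k^{1/2}$ satisfy $\eta L^{3/2}\le c$. Let $Z,\Delta,\mu^\circ,\mu^\bullet$ be nonrandom, with $Z$ good, $\max_l\|\Delta_l\|\lesssim\delta$ and $\|\mu^\circ-\mu^\bullet\|\lesssim\eta$. Let $\cG$ be the set of regular $\ep$ for which the problem $(Z,\ep)$ satisfies
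\begin{equation}\label{post}
\|\Delta d\|+\max_{|\cI|\le k}\|\Delta_\cI'\rho\|\lesssim\eta.
\end{equation}
For $g$ standard normal and measurable $\phi:\R^{2p}\to[0,1]$, put
\[
P_0=\E\phi(b(Z,\mu^\circ+\tau g)),\qquad P_1=\E\phi(b(Z+\Delta,\mu^\bullet+\tau g)).
\]
Then, for any measurable choice of solutions and $i=0,1$,
\[
P_i\le e^{C\eta L^{3/2}}P_{1-i}+C\{p^{-4}+\Pro(\mu^\circ+\tau g\notin\cG)\}^{1/2}.
\]
\end{lem}
\noindent\textit{Proof}. Lemma \ref{lem:lasso} applies on the open unit neighborhood $\mathcal O$ of $\cG$, and $d$ is 2-Lipschitz there by \eqref{RE}. Since $\|\Delta_\cI\|_F\lesssim\eta$ for $|\cI|\lesssim k$, the bound \eqref{post} extends to $\mathcal O$ and to sets of size $O(k)$.

\textbf{Step 1: an exact compensation.} For $\ep\in\mathcal O$, let $\Psi$ be diagonal with entries
\[
\psi_l=1\wedge\{2(|Z_l'\rho|-\theta+h_0)_+/h_0\},
\]
which vanish off $\cB$. Put $\bar H=(I-UU')(Z+\Delta)$, $\Omega=\bar H'\bar H-I$ and $\Xi=I+\Psi\Omega\Psi$. By \eqref{good}, $\|\Omega_{\cB\cB}\|\le1/2$, so $\|\Xi^{-1}\|\le2$. Define
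\[
z=\Delta'\rho,\qquad x=\Psi\Xi^{-1}\Psi z,\qquad w(\ep)=\Delta d-\bar Hx.
\]
Then $\|x\|+\|w\|\lesssim\eta$. In the problem $(Z+\Delta,\ep+w)$, the vector $b=b(Z,\ep)$ has residual $\rho-\bar Hx$, and
\[
(Z+\Delta)'(\rho-\bar Hx)-Z'\rho=z-\bar H'\bar Hx.
\]
The right side has max-norm $O(\eta)$, which is less than $h_0/2$. It vanishes wherever $\psi_l=1$, because
\[
\Psi(z-\bar H'\bar Hx)=(I-\Psi^2)\Xi^{-1}\Psi z.
\]
Where $\psi_l<1$, we have $|Z_l'\rho|<\theta-h_0/2$ and $b_l=0$. So $b$ satisfies the new KKT conditions, strictly off $\cB$. Since $\bar H_\cB$ has full column rank, the new solution is unique, and
\begin{equation}\label{exact}
b(Z+\Delta,\ep+w(\ep))=b(Z,\ep)\qquad(\ep\in\mathcal O).
\end{equation}

\textbf{Step 2: the Jacobian.} The map $w$ is locally Lipschitz. The near-active sets of points close to $\ep$ are contained in that of $\ep$, so we may restrict all matrices to $\cB$. Almost everywhere, $\|\Delta\nabla d\|_F+\|\nabla z_\cB\|_F\le3\|\Delta_\cB\|_F\lesssim\eta$. With dots for directional derivatives,
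\[
\dot x=\Psi\Xi^{-1}\Psi\dot z+\dot\Psi\Xi^{-1}\Psi z+\Psi\Xi^{-1}\{\dot\Psi z-(\dot\Psi\Omega\Psi+\Psi\Omega\dot\Psi)\Xi^{-1}\Psi z\}.
\]
Each term containing $\dot\Psi$ has the form $S\dot\Psi v$, with $\|S\|\lesssim1$ and $\|v\|\lesssim\eta$. As a linear function of the direction, it has Frobenius norm at most $\|S\|\,\|v\|\max_l\|\nabla\psi_l\|\lesssim\eta/h_0$. Hence $\|\nabla w\|_F\lesssim\eta L^{1/2}$.

\textbf{Step 3: the change of variables.} With $\ep=\mu^\circ+\tau g$, define
\[
\bar w(g)=\tau^{-1}\big[\{1-2\operatorname{dist}(\ep,\cG)\}_+\,w(\ep)+\mu^\circ-\mu^\bullet\big].
\]
This map is Lipschitz on the whole space, and $\|\bar w\|+\|\nabla\bar w\|_F\le\bar\eta:=C\eta L^{1/2}\le1/4$. For $|t|\le1/(2\bar\eta)$, the map $g\mapsto g+t\bar w(g)$ is a bi-Lipschitz bijection. Thus, for bounded measurable $f$,
\[
\E f(g)=\E[R_t\,f(g+t\bar w)],\qquad R_t=\det(I+t\nabla\bar w)\exp(-tg'\bar w-t^2\|\bar w\|^2/2).
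\]
Put $Y=\operatorname{div}\bar w-g'\bar w$. Since $|\log\det(I+S)-\operatorname{tr}S|\le\|S\|_F^2$ for $\|S\|\le1/2$, we have $|\log R_t-tY|\le2t^2\bar\eta^2$. Taking $f=1$ and $t=\pm1/(2\bar\eta)$ gives $\E\exp\{\pm Y/(2\bar\eta)\}\le e^{1/2}$. Consequently $\E R_1^2\lesssim1$, and $|\log R_1|\lesssim\bar\eta L$ w.h.p.

Let $\mathcal H$ be the event that this last bound holds and $\ep\in\cG$. By \eqref{exact} and the Cauchy--Schwarz inequality,
\[
0\le P_1-\E[R_1\,\phi(b(Z,\ep))1_{\mathcal H}]\le C\,\Pro(\mathcal H^c)^{1/2}.
\]
Both asserted inequalities follow.

\subsection{Lemma \ref{lem:filter} and its proof}
The \emph{top-$K$ list} of a vector records the indices and signs of its $K$ largest nonzero entries, or of all of them if there are fewer, in decreasing order of magnitude. Saying that two vectors have the same list includes that no listed magnitude is tied with another entry of its vector. We use $N(t)$ and $D(t)$ from the proof of Theorem \ref{thm2}.

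\begin{lem}\label{lem:filter}
Let $W,W^*$ be random vectors in $\R^p$. Suppose that, given $|W^*|$ and its nonnull signs, the signs of the nonzero null entries of $W^*$ are independent fair coins. Apply the knockoff+ rule to $W$.
\begin{enumerate}
\item[(a)] W.h.p., every passing threshold $t$ with $\{j:W_j\ge t\}=\widehat\cS$ satisfies
\[
N(t)\le2|\widehat\cS|+D(t),\qquad\FDP\le q+C\,\frac{D(t)+\{LN(t)\}^{1/2}}{|\widehat\cS|}.
\]
\item[(b)] Let $0<\kappa\le c/L$ and $K=\lceil L^2/\kappa^2\rceil$. Suppose that on an event $\mathcal E$ the two vectors have the same top-$K$ list and $D(t)\lesssim\kappa(N(t)\vee K)^{1/2}$ for all $t>0$. Then
\[
\FDR\le q+C(L\kappa)^{2/3}+\Pro(\mathcal E^c)+Cp^{-4}.
\]
\end{enumerate}
\end{lem}
\noindent\textit{Proof}. Let $V^\pm(t)=\#\{j\in\cS^1:\pm W_j^*\ge t\}$ and $V=V^++V^-$. By Hoeffding's inequality, w.h.p.
\begin{equation}\label{lln}
|V^+(t)-V^-(t)|\lesssim\{LV(t)\}^{1/2}\quad\text{for all }t>0.
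\end{equation}

(a) A passing $t$ has $\#\{j:W_j\le-t\}\le q|\widehat\cS|$. This gives the first bound, and also $V^-(t)\le q|\widehat\cS|+D(t)$. There are at most $V^+(t)+D(t)$ false discoveries, so \eqref{lln} gives the second bound.

(b) Put $\omega=(L\kappa)^{2/3}$ and
\[
\cT=\{t>0:N(t)\ge K/2,\ V(t)\ge\omega N(t)\},\qquad\cT_i=\{t\in\cT:2^i\le V(t)<2^{i+1}\}.
\]
These sets depend only on $|W^*|$. Let $S(t)=q\#\{j:W_j^*\ge t\}-\#\{j:W_j^*\le-t\}-1$. Then $t$ passes for $W^*$ exactly when $S(t)\ge0$, and the analogous quantity for $W$ is within $2D(t)$ of $S(t)$. On $\mathcal E$, we have $D(t)\le D_i:=C\kappa(2^i/\omega)^{1/2}$ for $t\in\cT_i$. If $\cT_i$ is nonempty, then $D_i\gtrsim1$.

Condition on $|W^*|$ and on all signs except those of the $2^i$ largest nulls. Then $\max_{\cT_i}S$ is a constant plus $1+q$ times a binomial $(2^i,1/2)$ variable. It lies in $[-2D_i,2D_i]$ with probability $O(D_i2^{-i/2})=O(\kappa\omega^{-1/2})$. There are $O(L)$ nonempty blocks, and $L\kappa\omega^{-1/2}=\omega$. So on $\mathcal E$, outside an event of probability $O(\omega)$,
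\begin{equation}\label{iff}
\text{some }t\in\cT\text{ passes for }W\iff\text{some }t\in\cT\text{ passes for }W^*.
\end{equation}

Let $T^*$ be the smallest nonzero magnitude of $W^*$ that passes for $W^*$ and lies in $\cT\cup\{t:N(t)\le K\}$, with $T^*=\infty$ if there is none. By Lemma \ref{lem:loo} and sign symmetry, $Y=V^+(T^*)/(1+V^-(T^*))$ has expectation at most one. It therefore suffices to show that $\FDP\le qY+C\omega$ on $\mathcal E$ when \eqref{lln} and \eqref{iff} hold.

This is clear if nothing is selected. Otherwise, among the real thresholds that give the same set $\{j:|W_j|\ge t\}$ as the knockoff+ threshold, choose $T$ with $N(T)$ largest. Every $t$ that passes for $W$ then has $N(t)\le N(T)$.

\textbf{Case 1.} Suppose that $N(T)\ge K/2$ and $T\notin\cT$. Then $D(T)\lesssim\kappa N(T)$ and $|\widehat\cS|\gtrsim N(T)$. Hence $\FDP\le(V(T)+D(T))/|\widehat\cS|\lesssim\omega$.

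\textbf{Case 2.} Suppose that $T\in\cT$. Part (a) gives $\FDP\le q+C\kappa$. By \eqref{iff}, $V(T^*)\ge\omega K/2$. So \eqref{lln} gives $Y\ge1-C\{L/(\omega K)\}^{1/2}\ge1-C\omega$.

\textbf{Case 3.} Suppose that $N(T)<K/2$. No $t\in\cT$ passes for $W$, so by \eqref{iff} none passes for $W^*$. Also $\#\{j:|W_j|\ge T\}\le N(T)+D(T)\le K$. Thus $T$ and $T^*$ both cut off the longest passing initial segment of the common top-$K$ list. The two selections coincide, and $\FDP\le qY$ by Lemma \ref{lem:loo}.

\subsection{Lemma \ref{lem:ties} and its proof}
\begin{lem}\label{lem:ties}
In the reference problem, put $a^*=a(u^*)$. Let $1\le K\le p-2$ and $\omega>0$. Outside an event of probability $O(K^2\omega L^{1/2}+p^{-4})$, the LCD vector of $\soft(a)$ has the same top-$K$ list as $W^*$ whenever $\|a-a^*\|_\infty\le\omega$.
\end{lem}
\noindent\textit{Proof}. Write $m_j=m_j(a^*)$. Let $\mathcal A_j$ be the event that $m_j\ge-4\omega$ and $m_j$ is among the $K+1$ largest margins. Let $\mathcal C_j$ be the event that $m_j$ is within $4\omega$ of zero or of one of the $K$ largest other margins. Passing from $a^*$ to $a$ changes each margin and each LCD statistic by at most $2\omega$. So the lists agree unless some $\mathcal A_j\cap\mathcal C_j$ occurs.

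We invert the KKT conditions, as in \cite{Zh}. The map
\[
(u^*,a^*)\mapsto(\zeta,\xi)=\big(u^*+\Gamma'(\soft(a^*)-b^0),\ a^*-b^0-\Gamma u^*\big)
\]
is a piecewise affine bijection. Hence $(u^*,a^*)$ has a density $f$ proportional to
\[
\exp\{-(\|\zeta\|^2+\|\xi\|^2)/2\}\,\det\Big(I+\sum_{l:|a_l^*|>\theta}\gamma_l\gamma_l'\Big).
\]
The event $\mathcal H=\{\|\zeta\|+\|\xi\|_\infty\le CL^{1/2}\}$ holds w.h.p. Starting from a point of $\mathcal H$, increase one $|a_l^*|$ by at most $h_0$. The exponent changes by $O(1)$ and the determinant does not decrease. So $f$ falls by at most a constant factor.

Fix all variables except the coordinate of pair $j$ that is larger in absolute value. Along this line, $\mathcal C_j$ has length $O(K\omega)$, and $\mathcal A_j$ is preserved when the absolute value increases. At each point of $\mathcal A_j\cap\mathcal H$, the density is therefore at most $C/h_0$ times its integral over the part of the line in $\mathcal A_j$. Thus
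\[
\Pro(\mathcal A_j\cap\mathcal C_j\cap\mathcal H)\lesssim K\omega L^{1/2}\,\Pro(\mathcal A_j).
\]
The margins are almost surely distinct, so $\sum_j\Pro(\mathcal A_j)\le K+1$. Summing over $j$ proves the lemma.

\section{Additional technical lemmas and their proofs}\label{secC}
\subsection{Lemma \ref{lem:design} and its proof}
\begin{lem}\label{lem:design}
Let $Z=n^{-1/2}[X,\widetilde X]=U\Gamma'+H$ and $H^0=n^{-1/2}[E,E^0]$. Each of the following holds w.h.p.
\begin{enumerate}
\item[(a)] The design $Z$ is good, and $\max_l\|H_l-H_l^0\|\lesssim\delta$.
\item[(b)] For fixed $j$, with $\check Z$ from \eqref{loo}, $\|(Z-\check Z-AJ)v\|\lesssim\delta\|v\|_*$ for all $v$.
\item[(c)] We have $|\hat\sigma_e-\sigma_e|\lesssim\delta_0$. This part needs only Conditions \ref{c1}--\ref{c2} and $\delta_0\le c$.
\end{enumerate}
\end{lem}
\noindent\textit{Proof}. By sub-Gaussian concentration \cite[Chapters 2--4]{V}, w.h.p.
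\[
\|E\|\lesssim n^{1/2}+p^{1/2},\qquad\max_l\|X_l\|\lesssim n^{1/2},\qquad\max_l\|U'H_l^0\|\lesssim\delta_0.
\]
The $r$th singular value of $F\Lambda'$ is of order $(np)^{1/2}$, so Wedin's theorem gives $\|\widehat P-UU'\|\lesssim(n\wedge p)^{-1/2}$. Since $\widehat PX-F\Lambda'=(\widehat P-UU')X+UU'E$,
\begin{equation}\label{pca}
\max_ln^{-1/2}\|(\widehat PX-F\Lambda')_l\|\lesssim\delta_0.
\end{equation}
Together with the concentration of $\|E\|_F$, this proves (c).

Given $X$, the entries of $\widetilde E-E^0$ are i.i.d.\ and centered, with sub-Gaussian norm $O(\delta)$. By \cite[Theorems 4.4.5 and 4.6.1]{V} and a union bound, w.h.p.\ all index sets of size at most $2k$ satisfy
\[
\|{H^0_\cI}'H^0_\cI-I\|\lesssim\delta_0k^{1/2},\qquad n^{-1/2}\|(\widetilde E-E^0)_\cI\|\lesssim\delta.
\]
Sorting the entries of $v$ and grouping them in blocks of size $k$ writes $v$ as a sum of $k$-sparse vectors whose norms add up to at most $\|v\|_*$. So $H^0$ satisfies \eqref{good}, and $n^{-1/2}\|(\widetilde E-E^0)v\|\lesssim\delta\|v\|_*$. Now
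\[
H-H^0=n^{-1/2}[0,\ (\widehat PX-F\Lambda')+(\widetilde E-E^0)].
\]
By \eqref{pca}, $\|(H-H^0)v\|\lesssim\delta_0\|v\|_1+\delta\|v\|_*\le\alpha\|v\|_*$. This proves (a).

Deleting column $j$ changes $XX'$ by a matrix of norm $O(n)$, while the gap below the $r$th eigenvalue is of order $np$. The Davis--Kahan theorem gives $\|\widehat P-\check P\|\lesssim1/p$. So $Z-\check Z-AJ$ is the sum of $n^{-1/2}[0,\widetilde E-E^0]$, one column bounded by \eqref{pca}, and a matrix whose columns have norm $O(1/p)$. Since $\|v\|_1/p\le\delta\|v\|_*$, part (b) follows.

\subsection{Lemma \ref{lem:scores} and its proof}
\begin{lem}\label{lem:scores}
On an enlarged probability space there are independent $\xi\sim N(0,I_{2p})$ and $\zeta\sim N(0,I_r)$ such that, w.h.p., $\xi$ is well spaced and $\|H'\ep-\xi\|_\infty+\|U'\ep-\zeta\|\lesssim\delta L$. In particular, $\ep$ is regular for $Z$ w.h.p.
\end{lem}
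\noindent\textit{Proof}. \textbf{Part 1: the coupling.} W.h.p., $|n^{-1/2}\|\ep\|-1|+\|\ep\|_\infty/\|\ep\|\lesssim\delta_0$. Given such an $\ep$, the variables $n^{1/2}{H_l^0}'\ep/\|\ep\|$ are independent. Couple each with a standard normal $\xi_l$ by Result \ref{res:Z}, independently over $l$ and with $t=C\delta_0L$. For other values of $\ep$, draw $\xi$ independently. Then $\xi$ is standard normal and independent of $\ep$.

Since $\ep$ is independent of the design, Lemma \ref{lem:design}(a) gives $\|(H-H^0)'\ep\|_\infty\lesssim\delta L^{1/2}$ w.h.p. The rows of $U$ have norm $O(n^{-1/2})$, so Result \ref{res:Z} provides $\zeta$ as a function of $\ep$ and fresh randomness. This proves the approximation, whose error is below $h_0$ by \eqref{small}.

\textbf{Part 2: the spacing.} Let $0<h\le12h_0$. The normal hazard rate at $x$ is at most $1+x_+$. Treating $x\le3L^{1/2}$ and $x>3L^{1/2}$ separately, we get for all real $x$
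\[
\Pro(x-2h\le\xi_l\le x)\lesssim hL^{1/2}\,\Pro(\xi_l>x)+p^{-2}.
\]
Fix $u$ and $t\ge0$, and write $a=a(u)$. Given $a_{j+p}$, put $x=(|a_{j+p}|\vee\theta)+t+h$. If $|a_j|\ge|a_{j+p}|$ and $|m_j(a)-t|\le h$, then $x-2h\le|a_j|\le x$. On the other hand, $|a_j|>x$ implies $m_j(a)>t+h$. The same holds with the two coordinates exchanged, so
\[
\Pro(|m_j(a)-t|\le h)\lesssim hL^{1/2}\,\Pro(m_j(a)>t+h)+p^{-2}.
\]
The margins are independent over $j$. By Chernoff's bounds, a sum of independent indicators with mean $\mu$ lies between $\mu/2-CL$ and $2\mu+CL$, except with probability at most any prescribed power of $1/p$. Hence \eqref{spaced} holds w.h.p.\ on any fixed grid of $p^{O(1)}$ triples $(u,t,h)$.

It remains to pass from a grid to all triples. The case $h<1/p$ follows from the case $h=1/p$. When $\|u\|\le p$ and $\|\xi\|_\infty\lesssim L^{1/2}$, only values of $t$ within $Cp$ of some $m_j(b^0)$ matter. We can therefore choose a grid of polynomial size that contains, for each remaining triple, a point $(\bar u,\bar t,\bar h)$ with
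\[
\max_j|m_j(a(u))-m_j(a(\bar u))|\le h/2,\qquad|t-\bar t|\le h/2,\qquad2h\le\bar h\le4h.
\]
Moving to this point can only increase the count on the left of \eqref{spaced} and decrease the count on the right. This proves the lemma.

\subsection{Lemma \ref{lem:loo} and its proof}
The following is the leave-one-out argument of \cite{BCS}, stated for a restricted set of thresholds.

\begin{lem}\label{lem:loo}
Let a set of allowed thresholds be determined by $|W|$. Let $T(W)$ be the smallest allowed nonzero magnitude that passes, or $\infty$ if there is none. Put
\[
\phi_j(W)=\frac{1\{W_j\ge T(W)\}}{1+\#\{l\in\cS^1:W_l\le-T(W)\}},
\]
and let $W^{(j)}$ be $W$ with its $j$th sign changed. Then the selection $\{j:W_j\ge T(W)\}$ satisfies
\[
\FDP\le q\sum_{j\in\cS^1}\phi_j(W),\qquad\text{and}\qquad\sum_{j\in\cS^1}\phi_j(W^{(j)})\le1.
\]
\end{lem}
\noindent\textit{Proof}. The first bound is immediate from the definition of passing. For the second, let $\cI=\{j\in\cS^1:\phi_j(W^{(j)})>0\}$, which we may assume nonempty, and let $t=\min_{j\in\cI}T(W^{(j)})$. Every $j\in\cI$ has $W_j\le-t$. So the vectors $W^{(j)}$, $j\in\cI$, all have the same positive and negative counts at $t$. Hence $T(W^{(j)})=t$ for all $j\in\cI$, and
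\[
\phi_j(W^{(j)})=\frac1{\#\{l\in\cS^1:W_l\le-t\}}\le\frac1{|\cI|}.
\]
Summing over $\cI$ proves the lemma.

\end{document}
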